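\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
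\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Log resolutions for $k$-gonal and bielliptic theta divisors]
{Log resolutions for the theta divisors of general $k$-gonal curves and of bielliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit log resolution, by blowups along smooth centers, for the theta divisor and all Brill-Noether loci of a general curve of any given gonality, and of every bielliptic curve of genus at least four. In the first case we show that the resolution is a fine moduli space. For hyperelliptic curves, this answers a question of Schnell and Yang.
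\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$. Write $W^r_d\subseteq \Pic^d(C)$ for the scheme of line bundles with at least $r+1$ independent sections, and $\Theta=W^0_{g-1}$ for the theta divisor. By Serre duality we may assume that $0\leq d\leq g-1$, and we put $e=g-1-d$. Our aim is to find explicit log resolutions of the pairs $(\Pic^d(C),W^r_d)$.

When $C$ is hyperelliptic, Schnell and Yang \cite[Theorem A]{SY} obtained a log resolution of $\Theta$ by blowing up the loci $W^r_{g-1}$ in order of decreasing $r$. Their theorem has since been extended in two directions.
\begin{enumerate}
\item Budur \cite{Budur} proved that the same recipe resolves every $W^r_d$ on a curve whose Petri maps are injective.
\item Budur and Doan \cite{BD} proved that it resolves every $W^r_d$ on a hyperelliptic curve, by identifying these loci locally with catalecticant varieties.
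\end{enumerate}
These results treat the two ends of the gonality stratification, and the recipe breaks down in between. On a general $k$-gonal curve with $3\leq k\leq (g+1)/2$, the scheme $W^1_{g-1}$ has singular points outside $W^2_{g-1}$ \cite[Example 4]{Coppens}. For a general trigonal curve of genus $5$, for instance, the very first center $W^1_4$ is a union of two curves meeting in two points.

We show that one more numerical invariant repairs the construction. Let $\pi\colon C\to\bP^1$ be a cover of degree $k$, let $H=\pi^*\cO_{\bP^1}(1)$, and for $p\geq 1$ set
\[
\Sigma_{p,q}=\bigl\{L\in\Pic^d(C) \bigm| h^0(L)=p,\ h^0(L\otimes H^{-1})=q\bigr\}.
\]
List the pairs $(p,q)$ with $\Sigma_{p,q}\neq\varnothing$ in decreasing lexicographic order, and blow up the strict transforms of the closures $\overline{\Sigma}_{p,q}$, with their reduced structure, in this order. Denote the result by $\mu\colon \widetilde X\to\Pic^d(C)$, and let $Z_{p,q}\subseteq\widetilde X$ be the strict transform of the exceptional divisor created at the step $(p,q)$. We say that $\pi$ is \emph{versal in degree $d$} if the natural map
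\begin{equation}\label{eq:versal}
H^1(C,\cO_C)\to\Ext^1(\pi_*L,\pi_*L)
\end{equation}
is surjective for all $L\in\Pic^d(C)$. This holds for every cover of degree $2$, and by a theorem of H.~Larson \cite{Larson} for a general cover of any degree.

\begin{mainthm}\label{thm:A}
Let $\pi\colon C\to\bP^1$ be a general cover of degree $k\geq 2$, or any cover that is versal in degree $d$.
\begin{enumerate}[(a)]
\item The center of the step $(p,q)$ is smooth of pure codimension
\[
c(p,q)=(p-q)(p+e)+q(k-p+q)
\]
and is transverse to the union of the earlier exceptional divisors. Thus $\widetilde X$ is smooth, $\sum Z_{p,q}$ has simple normal crossings, and $K_{\widetilde X}=\sum (c(p,q)-1)Z_{p,q}$.
\item The morphism $\mu$ is a log resolution of $(\Pic^d(C),W^r_d)$ for all $r\geq 0$ at once, and
\[
\cI_{W^r_d}\cdot\cO_{\widetilde X}=\cO_{\widetilde X}\Bigl(-\sum_{p>r}\sum_q(p-r)Z_{p,q}\Bigr).
\]
\end{enumerate}
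In particular, for $d=g-1$ the divisor $Z_{1,0}$ is the strict transform $\widetilde\Theta$, and
\[
\mu^*\Theta=\widetilde\Theta+\sum_{p\geq 2}\sum_q p\,Z_{p,q}.
\]
\end{mainthm}

For $k=2$ one has $q=p-1$, and $\mu$ is the resolution of \cite{SY} and \cite{BD}. On a curve with injective Petri maps, every cover of degree $k\geq 2g$ is versal and has $q=0$, and $\mu$ is the resolution of \cite{Budur}.

Schnell and Yang asked whether their resolution has a modular meaning \cite[Question 9.1]{SY}. It does, and so do all the others. For a vector bundle $E$ on $\bP^1$, let $E^+\subseteq E$ be the subbundle generated by global sections and let $E^-=E/E^+$.

\begin{mainthm}\label{thm:B}
In the situation of Theorem \ref{thm:A}, the variety $\widetilde X$ is the fine moduli space of complete line bundles of degree $d$ (Definition \ref{def:complete}). Its closed points are the sequences $(L;\eta_1,\dotsc,\eta_s)$ with $s\geq 0$, where
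\[
E_0=\pi_*L,\qquad \eta_j=\bigl[0\to E_{j-1}^-\to E_j\to E_{j-1}^+\to 0\bigr]\in\bP\Ext^1(E_{j-1}^+,E_{j-1}^-),
\]
and $H^0(E_s)=0$. Such a point lies on $Z_{p,q}$ if and only if $(p,q)=\bigl(h^0(E_j),h^0(E_j(-1))\bigr)$ for some $j<s$.
\end{mainthm}

The method also gives a second class of curves, next to the hyperelliptic ones, for which no genericity is needed. Let $\pi\colon C\to B$ be a double cover of an elliptic curve, with $g\geq 4$. Put $n=\lfloor d/2\rfloor$ and
\[
Y_p=\pi^*\Pic^p(B)+W^0_{d-2p}\quad(1\leq p\leq n),\qquad
V=\{L\in\Pic^d(C)\mid \pi_*L\cong\cO_B^{\oplus 2}\}.
\]
The set $V$ is empty unless $d=g-1$. Let $\Gamma\subseteq V$ be the finite set of theta characteristics in $V$. At each of them, the projectivized tangent cone of $\Theta$ is a quadric of rank $3$. Blow up, in this order,
\begin{enumerate}
\item the strict transforms of $Y_n,\dotsc,Y_1$, creating divisors $Z_n,\dotsc,Z_1$;
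\item the points of $\Gamma$, creating $Z'$;
\item the vertices $\bP^{g-4}\subseteq Z'$ of the quadrics just mentioned, creating $Z''$;
\item the strict transform of $\overline V$, creating $Z_V$;
\item the strict transform of $W^0_d$, creating $Z_0$.
\end{enumerate}
We use the same symbols for the strict transforms of these divisors on the final variety.

\begin{mainthm}\label{thm:C}
For every bielliptic curve of genus $g\geq 4$, all these centers are smooth, and the sum of the divisors created has simple normal crossings. For every $r\geq 0$, the ideal of $W^r_d$ pulls back to the ideal of
\[
\sum_{p=1}^n(p-r)_+Z_p+(2-r)_+\,(Z'+2Z''+Z_V)+(1-r)_+\,Z_0 ,
\]
where $m_+=\max(m,0)$.
\end{mainthm}

One would like Theorem \ref{thm:A} to hold for every cover of $\bP^1$. This is false in each degree $k\geq 3$.

\begin{mainprop}\label{prop:D}
Suppose that $C$ has a theta characteristic $L$ with $h^0(L)=2$. Then the conclusion of Theorem \ref{thm:A} fails in degree $d=g-1$ for every cover $C\to\bP^1$ of degree $k\geq 3$. Such covers exist for $k=3$ and every $g\geq 4$, and for $g=4$ and every $k\geq 3$.
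\end{mainprop}

\subsection*{Ideas of the proof}
We do not follow strict transforms directly. We push the Poincar\'e bundle down to $\bP^1$, blow up the locus where the resulting family of vector bundles is most special, and make an elementary modification along the exceptional divisor. Over that divisor, the split bundles $E^+\oplus E^-$ get replaced by nonsplit extensions, which are less special. The main point is that the new family is still versal \emph{on every stratum of the exceptional divisor}, so that the step can be repeated. The new centers are then automatically the strict transforms of the $\overline\Sigma_{p,q}$.

Improving a family by elementary modifications goes back to Langton \cite{Langton}, and was combined with blowups in rank two by Bertram \cite{Bertram} and Thaddeus \cite{Thaddeus}. The stratification of $\Pic^d(C)$ by the splitting type of $\pi_*L$ is due to Larson \cite{Larson} and to Cook-Powell and Jensen \cite{CPJ}. Lin \cite{Lin} constructed non-embedded resolutions of such splitting loci. For $k=2$, the local form in Lemma \ref{lem:local} is the key step of \cite{BD}. The sequences in Theorem \ref{thm:B} resemble the complete quotients of Hu and Shao \cite{HS}, and our moduli functor is modeled on Kausz's back-and-forth morphisms \cite{Kausz}.

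\subsection*{Outline of the paper}
In \S\ref{sec:types} we collect facts about extensions on curves of genus $0$ and $1$. The inductive step is carried out in \S\ref{sec:step}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:A}, \S\ref{sec:B} and \S\ref{sec:C}, and Proposition \ref{prop:D} in \S\ref{sec:D}. We end with two open problems in \S\ref{sec:questions}.

\subsection*{Notation}
\begin{itemize}
\item Schemes are of finite type over $\C$, and points are closed. The projective space $\bP(N)$ parametrizes lines in $N$.
\item Smooth centers and smooth divisors may be disconnected or empty. If the center of a blowup is a divisor, it is its own exceptional divisor.
\item A smooth subvariety $S$ is \emph{transverse} to a simple normal crossing divisor $D$ if, at each $x\in S$, a minimal set of equations for $S$ and equations for the components of $D$ through $x$ together form part of a coordinate system.
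\item For a family $\cE$ of vector bundles on a curve $B$, parametrized by $T$, we write $\cE_y$ for the bundle at $y\in T$ and $\pr\colon T\times B\to T$ for the projection.
\end{itemize}

\section{Types and extensions}\label{sec:types}

Fix $e\geq 0$. We treat two settings together. In each of them, a \emph{bundle} means a vector bundle $E$ on $B$ of the given rank with $\chi(E)=-e$.
\begin{enumerate}[(I)]
\item $B=\bP^1$ and the rank is $k$. The \emph{type} of $E$ is $\tau(E)=(p,q)=(h^0(E),h^0(E(-1)))$. Types are ordered lexicographically, and $0$ stands for $(0,0)$. A pair $(F,Q)$ is \emph{admissible} if $F\oplus Q$ is a bundle, $F\neq 0$, and $H^1(F(-1))=H^0(Q)=0$. The last condition says that the summands of $F$ have degree $\geq 0$ and those of $Q$ have degree $<0$.
\item $B$ is an elliptic curve and the rank is $2$. The \emph{type} $\tau(E)=p$ is the largest degree of a line subbundle of $E$ if this is positive, and is $0$ otherwise. A pair $(F,Q)$ is \emph{admissible} if $F$ and $Q$ are line bundles of degrees $p\geq 1$ and $-p-e$.
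\end{enumerate}
Admissibility is an open condition in families. The type $v=\tau(F\oplus Q)$ of an admissible pair is locally constant: in (I), $F$ has rank $p-q$ and degree $q$. For degree reasons,
\begin{equation}\label{eq:vanishing}
\Hom(F,Q)=\Hom(F,Q\otimes\omega_B)=\Ext^1(Q,F)=0,\qquad H^0(Q)=H^1(F)=0.
\end{equation}
By Riemann-Roch, $h^0(F)=p$ and $h^1(Q)=p+e$, and $c(v):=\dim\Ext^1(F,Q)$ equals $c(p,q)$ in (I) and $2p+e$ in (II).

Every bundle $E$ of nonzero type has the form $F\oplus Q$ for an admissible pair. In (I) this is Grothendieck's theorem, and in (II) it follows from $\Ext^1(Q,F)=0$. The subbundle $E^+:=F$ is uniquely determined by $E$, and we set $E^-=E/E^+$. By semicontinuity, only finitely many types occur in a family, and the locus of the largest one is closed.

\begin{lemma}\label{lem:drop}
Let $(F,Q)$ be admissible of type $v$. If $0\to Q\to E\to F\to 0$ does not split, then $\tau(E)<v$.
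\end{lemma}

\begin{proof}
In (I) we have $H^0(E)\subseteq H^0(F)$ and $H^0(E(-1))\subseteq H^0(F(-1))$, so $\tau(E)\leq v$. Suppose that equality holds. Then $E^+\to F$ is surjective, because it is surjective on global sections. Both sides have rank $p-q$, so it is an isomorphism and the sequence splits. In (II), a line subbundle of $E$ of degree $\geq p$ is not contained in $Q$. It therefore maps isomorphically to $F$ and splits the sequence.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\cE$ be a family of bundles over $X$, and let $x\in X$ have type $v\neq 0$. Over an affine \'etale neighborhood $U$ of $x$ there is an exact sequence of vector bundles
\begin{equation}\label{eq:local}
0\to\cQ\to\cE_U\xrightarrow{\rho}\cF\to 0
\end{equation}
such that every $(\cF_u,\cQ_u)$ is admissible of type $v$. The sheaf $\cN=R^1\pr_*\sHom(\cF,\cQ)$ is locally free of rank $c(v)$, and for every affine $T\to U$,
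\begin{equation}\label{eq:ext}
\Hom(\cF_T,\cQ_T)=0,\qquad \Ext^1(\cF_T,\cQ_T)=H^0(T,\cN_T).
\end{equation}
If $\xi\in H^0(U,\cN)$ is the class of \eqref{eq:local}, then $\tau(\cE_u)=v$ exactly when $\xi(u)=0$.
\end{lemma}

\begin{proof}
Write $\cE_x=F\oplus Q$. As $\Ext^1(Q,F)=0$, the relative Quot scheme of $\cE$ is smooth over $X$ at the point $[\cE_x\to F]$; see \cite[\S4.4]{Sernesi}. An \'etale local section through this point gives \eqref{eq:local}, after shrinking $U$. Since $\Hom(\cF_u,\cQ_u)=0$ for all $u$, the assertions about $\cN$ follow from cohomology and base change. The last assertion is Lemma \ref{lem:drop}.
\end{proof}

For a family $\cE$ and $r\geq 0$, define
\[
\cJ_r(\cE)=\Fitt_{r+e}(R^1\pr_*\cE).
\]
We recall the standard local description (compare \cite[Chapter IV, \S\S3--4]{ACGH}). Near a point $x$ with $h^0(\cE_x)=h$, the complex $R\pr_*\cE$ is represented by a matrix
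\begin{equation}\label{eq:Phi}
\Phi\colon\cO^{\oplus h}\to\cO^{\oplus (h+e)},\qquad \Phi(x)=0.
\end{equation}
The ideal $\cJ_r(\cE)$ is generated by the minors of size $h-r$, and is the unit ideal if $h\leq r$. The derivative of $\Phi$ along a tangent vector at $x$ is the map $H^0(\cE_x)\to H^1(\cE_x)$ given by cup product with its Kodaira-Spencer class.

If $\cE$ is the pushforward of a Poincar\'e bundle along a cover $\pi\colon C\to B$, then $\cJ_r(\cE)$ is the ideal of $W^r_d$, and $d\Phi$ is dual to the Petri map. In this case the Kodaira-Spencer map is \eqref{eq:versal}, which is induced by the inclusion $\pi_*\cO_C\subseteq\sEnd(\pi_*L)$.

\section{Blowups and elementary modifications}\label{sec:step}

Consider a triple $(X,D,\cE)$ consisting of a smooth variety, a simple normal crossing divisor on it, and a family of bundles over it. For $x\in X$, let $D_x$ be the intersection of the components of $D$ through $x$, with $D_x=X$ if $x\notin D$. Let $\kappa\colon T_xX\to\Ext^1(\cE_x,\cE_x)$ be the Kodaira-Spencer map, and let
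\[
A_x\subseteq\Hom(\cE_x,\cE_x\otimes\omega_B)
\]
be the annihilator of $\kappa(T_xD_x)$ under Serre duality. Thus $A_x=0$ means that the restriction of the family to the stratum $D_x$ is versal at $x$.

\begin{definition}
The triple $(X,D,\cE)$ is \emph{good} if no $A_x$ contains a nonzero nilpotent element.
\end{definition}

\begin{prop}\label{prop:step}
Let $(X,D,\cE)$ be good. Suppose that the largest type $v$ in the family is nonzero, and let $S\subseteq X$ be the reduced locus of type $v$.
\begin{enumerate}[(a)]
\item $S$ is smooth of pure codimension $c(v)$ and transverse to $D$. The bundles $\cE_x^-$ form a quotient bundle $\cE^-$ of $\cE_S$.
\end{enumerate}
Let $\nu\colon X'\to X$ be the blowup along $S$, with exceptional divisor $Z$. Put $D'=\nu^*D+Z$ and
\[
\cE'=\Ker\bigl(\nu^*\cE\to(\nu|_Z)^*\cE^-\bigr).
\]
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item The fiber of $Z$ over $x\in S$ is $\bP\Ext^1(\cE_x^+,\cE_x^-)$, and the bundle $\cE'_{[\eta]}$ is the middle term of the extension $\eta$. All members of $\cE'$ have type $<v$.
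\item $\cJ_r(\cE)\cdot\cO_{X'}=\cO_{X'}(-(p-r)_+Z)\cdot\cJ_r(\cE')$, where $p=h^0(\cE_x)$ for $x\in S$.
\item Let $x'\in Z$ lie over $x$, and let $0\neq\varphi'\in A_{x'}$. Then $\varphi'$ preserves the subbundle $\cE_x^-\subseteq\cE'_{x'}$, and has the same characteristic polynomial as some nonzero $\varphi\in A_x$.
\end{enumerate}
In particular, $(X',D',\cE')$ is good.
\end{prop}

\begin{proof}
Fix $x\in S$, work in the neighborhood of Lemma \ref{lem:local}, and write $E=\cE_x=F\oplus Q$ with $F=\cF_x$ and $Q=\cQ_x$.

\textbf{Step 1}: (a). As a set, $S$ is the zero locus of $\xi$. The derivative $d\xi\colon T_xX\to\Ext^1(F,Q)$ is the composition of $\kappa$ with the projection $\Ext^1(E,E)\to\Ext^1(F,Q)$. The dual of this projection is the inclusion of $\Hom(Q,F\otimes\omega_B)$ into $\Hom(E,E\otimes\omega_B)$. Its image consists of elements of square zero, and so meets $A_x$ only in $0$. Hence
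\begin{equation}\label{eq:dxi}
d\xi\colon T_xD_x\to\Ext^1(F,Q)\quad\text{is surjective.}
\end{equation}
This shows that the components of $\xi$ generate the ideal of $S$, and that $S$ is smooth of codimension $c(v)$ and transverse to $D$. It follows that $D'$ has simple normal crossings.

By \eqref{eq:ext}, the sequence \eqref{eq:local} has a unique splitting over $S$. Its image is a subbundle whose members are the $\cE_y^+$. Since $S$ is reduced, these local subbundles agree on overlaps. The quotient is $\cE^-$, and $\cQ_S\to\cE^-$ is an isomorphism.

\textbf{Step 2}: (b) and (c). We omit $\nu^*$ from the notation. The map from $\cQ$ to $(\nu|_Z)^*\cE^-$ is surjective with kernel $\cQ(-Z)$. This gives an exact sequence
\begin{equation}\label{eq:modified}
0\to\cQ(-Z)\to\cE'\to\cF\to 0,
\end{equation}
whose pushout along $\cQ(-Z)\subseteq\cQ$ is \eqref{eq:local}. Trivialize $\cO(-Z)$ by a local equation $t$. The class $\xi'$ of \eqref{eq:modified} then satisfies $\xi=t\xi'$. The components of $\xi$ generate the ideal $(t)$, so $\xi'$ vanishes nowhere. If we use $d\xi$ to identify $\nu^{-1}(x)$ with $\bP\Ext^1(F,Q)$, then $\xi'$ spans the tautological line. Together with Lemma \ref{lem:drop}, this proves (b).

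By \eqref{eq:vanishing}, the sheaf $R^1\pr_*\cE$ is the cokernel of the map $\pr_*\cF\to R^1\pr_*\cQ$ given by cup product with $\xi$. Source and target are locally free of ranks $p$ and $p+e$. In the same way, $R^1\pr_*\cE'$ is the cokernel of cup product with $\xi'$. The first matrix is $t$ times the second, and taking minors of size $p-r$ gives (c).

\textbf{Step 3}: (d). Put $E'=\cE'_{x'}$, and let $\kappa'$ be the Kodaira-Spencer map of $\cE'$. Near $x'$ we have $D'_{x'}=\nu^{-1}(D_x\cap S)$, which is a projective bundle over $D_x\cap S$. By (b), $\kappa'$ maps the tangent space of the fiber $\nu^{-1}(x)$ onto the image of $\Ext^1(F,Q)\to\Ext^1(E',E')$. Since $\varphi'$ annihilates this image, the composition
\[
Q\to E'\xrightarrow{\varphi'}E'\otimes\omega_B\to F\otimes\omega_B
\]
is zero. So $\varphi'$ preserves $Q$, and induces $\varphi_Q\colon Q\to Q\otimes\omega_B$ and $\varphi_F\colon F\to F\otimes\omega_B$. These are not both zero, because $\Hom(F,Q\otimes\omega_B)=0$. Set $\psi_0=\varphi_F\oplus\varphi_Q\in\Hom(E,E\otimes\omega_B)$.

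Let $w\in T_x(D_x\cap S)$, and lift it to $w'\in T_{x'}D'_{x'}$. By \eqref{eq:local} and \eqref{eq:modified}, the classes $\kappa(w)$ and $\kappa'(w')$ are represented by cocycles of endomorphisms that preserve $Q$. In both cases, the induced classes on $Q$ and $F$ are the Kodaira-Spencer classes $\kappa_\cQ(w)$ and $\kappa_\cF(w)$. The trace of a block triangular matrix depends only on its diagonal blocks, and therefore
\[
\langle\kappa(w),\psi_0\rangle=\langle\kappa_\cQ(w),\varphi_Q\rangle+\langle\kappa_\cF(w),\varphi_F\rangle=\langle\kappa'(w'),\varphi'\rangle=0.
\]
Thus the linear form $\langle\kappa(-),\psi_0\rangle$ on $T_xD_x$ vanishes on the kernel of \eqref{eq:dxi}. It is then equal to $\langle\kappa(-),\psi_1\rangle$ for some $\psi_1\in\Hom(Q,F\otimes\omega_B)$. The element $\varphi=\psi_0-\psi_1$ lies in $A_x$, and is block triangular with diagonal blocks $\varphi_F$ and $\varphi_Q$. This proves (d).

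Finally, if $\varphi'$ were nilpotent, then $\varphi$ would be nilpotent too. Outside $Z$ nothing has changed, so the new triple is good.
\end{proof}

\begin{corollary}\label{cor:tower}
Let $(X_0,\varnothing,\cE_0)$ be good, let $v_1>\dotsb>v_N$ be the nonzero types that occur in $\cE_0$, and let $p_i$ be the value of $h^0$ on bundles of type $v_i$. Repeated use of Proposition \ref{prop:step} produces good triples $(X_i,D_i,\cE_i)$ for $1\leq i\leq N$, with the following properties.
\begin{enumerate}[(a)]
\item The center of $X_i\to X_{i-1}$ is the locus where $\cE_{i-1}$ has type $v_i$. It is the strict transform of the closure of $\{x\in X_0\mid\tau(\cE_{0,x})=v_i\}$, and is smooth of codimension $c(v_i)$ and transverse to $D_{i-1}$.
\item All members of $\cE_N$ have type $0$.
\item If $Z_{v_i}\subseteq X_N$ is the strict transform of the $i$-th exceptional divisor, then
\[
\cJ_r(\cE_0)\cdot\cO_{X_N}=\cO_{X_N}\Bigl(-\sum_i(p_i-r)_+Z_{v_i}\Bigr)\cdot\cJ_r(\cE_N).
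\]
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $i-1$ steps have been made. Then $X_{i-1}\setminus D_{i-1}$ is the complement in $X_0$ of the loci of types $v_1,\dotsc,v_{i-1}$, and $\cE_{i-1}=\cE_0$ over it. If the largest type of $\cE_{i-1}$ is nonzero, its locus is transverse to $D_{i-1}$, and so is the closure of its part outside $D_{i-1}$. Hence the largest type is $v_i$ if $i\leq N$, and $0$ if $i=N+1$. This gives (a) and (b). By transversality, the total transform of each exceptional divisor under the later blowups equals its strict transform. So (c) follows from Proposition \ref{prop:step}(c).
\end{proof}

\section{The proof of Theorem \ref{thm:A}}\label{sec:A}

We first justify the examples of versal covers given in the introduction.

\begin{lemma}\label{lem:versal}
A cover $\pi\colon C\to\bP^1$ of degree $k$ is versal in degree $d$ in each of the following cases:
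\begin{enumerate}[(a)]
\item $k=2$;
\item $k\geq 3$ and $\pi$ is general in the Hurwitz space;
\item $k\geq 2g$ and the Petri map of every $L\in\Pic^d(C)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\iota$ be the covering involution and $R$ the ramification divisor. Apply $\pi_*\sHom(-,L)$ to the sequence $0\to\iota^*L(-R)\to\pi^*\pi_*L\to L\to 0$. This shows that the cokernel of $\pi_*\cO_C\to\sEnd(\pi_*L)$ is $\pi_*\sHom(\iota^*L(-R),L)$. Its $H^1$ is dual to $\Hom(L,\iota^*L\otimes H^{-2})$, which is zero.

Part (b) is Larson's theorem. The surjectivity of \eqref{eq:versal} for all $L$ is proved in \cite[\S4]{Larson}, where it yields the smoothness statement of \cite[Theorem 1.2]{Larson}.

In (c), we have $h^0(L\otimes H^{-1})=h^1(L\otimes H)=0$, so all summands of $E=\pi_*L$ have degree $0$, $-1$ or $-2$. Then $\Ext^1(E,E)=\Hom(H^0(E),H^1(E))$, and \eqref{eq:versal} is the dual of the Petri map.
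\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $X_0=\Pic^d(C)$, and let $\cE_0$ be the pushforward of a Poincar\'e bundle to $X_0\times\bP^1$. This is a family as in (I), and its locus of type $(p,q)$ is $\Sigma_{p,q}$. Versality says that $A_L=0$ for all $L$, so Corollary \ref{cor:tower} applies. Its part (a) shows that $X_N=\widetilde X$ and gives the assertions about the centers. The formula for $K_{\widetilde X}$ follows from the formula for a single smooth blowup. The members of $\cE_N$ have no sections, so $\cJ_r(\cE_N)=\cO_{\widetilde X}$ for all $r\geq 0$. Part (b) of the theorem is now Corollary \ref{cor:tower}(c).
\end{proof}

\begin{remark}
For a fixed $r$, one may stop after the steps with $p>r$. At that stage all bundles have $h^0\leq r$, so one already has a log resolution of $W^r_d$, and it is an isomorphism outside $W^r_d$.
\end{remark}

\section{The proof of Theorem \ref{thm:B}}\label{sec:B}

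\begin{definition}\label{def:link}
Let $\cE$ and $\cE'$ be families of bundles over a scheme $T$, and let $v$ be a nonzero type. A \emph{link of type $v$} from $\cE$ to $\cE'$ consists of a line bundle $M$ on $T$ and morphisms
\[
t\colon M\to\cO_T,\qquad \alpha\colon\cE'\to\cE,\qquad \beta\colon\cE\otimes M\to\cE',
\]
such that $\alpha\circ\beta$ and $\beta\circ(\alpha\otimes\id)$ are multiplication by $t$, and such that for each point $y\in T$:
\begin{enumerate}[(i)]
\item $\tau(\cE'_y)<v$;
\item if $t(y)=0$, then $\tau(\cE_y)=v$, and at every point of $\{y\}\times B$ the image of $\alpha$ and the kernel of $\beta$ are both equal to the fiber of $\cE_y^+$.
\end{enumerate}
For fixed $\cE$, an isomorphism of links is a pair of isomorphisms of $M$ and of $\cE'$ that commute with $t$, $\alpha$ and $\beta$.
\end{definition}

\begin{definition}\label{def:complete}
Fix a point $o\in C$, and let $v_1>\dotsb>v_N$ be the pairs $(p,q)$ with $\Sigma_{p,q}\neq\varnothing$. A \emph{complete line bundle} of degree $d$ over $T$ consists of a line bundle $\cL$ on $T\times C$ of relative degree $d$, trivialized along $T\times\{o\}$, families $\cE_1,\dotsc,\cE_N$ of bundles on $\bP^1$, and for each $i$ a link of type $v_i$ from $\cE_{i-1}$ to $\cE_i$. Here $\cE_0=(\id\times\pi)_*\cL$.
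\end{definition}

In the situation of Proposition \ref{prop:step}, the inclusions $\nu^*\cE(-Z)\subseteq\cE'\subseteq\nu^*\cE$ define a link of type $v$ over $X'$, with $M=\cO(-Z)$. Indeed, in suitable local frames near $Z\times B$, the maps $\alpha$ and $\beta$ are the block diagonal matrices $\operatorname{diag}(1,t)$ and $\operatorname{diag}(t,1)$, where the first block restricts to $\cE^+$. The next result says that this link is universal.

\begin{prop}\label{prop:universal}
Let $f\colon T\to X$ be a morphism, and suppose we are given a link of type $v$ from $f^*\cE$ to a family $\cE''$. Then there is a unique pair consisting of a lift $T\to X'$ of $f$ and an isomorphism of the given link with the pullback of the link over $X'$.
\end{prop}

\begin{proof}
Because it includes uniqueness, the assertion is \'etale local on $T$. Over the open set where $t\neq 0$, the map $\alpha$ is an isomorphism, and the link is uniquely isomorphic to $(\cO,1,\id,\id)$. By (i), $f$ maps this open set into $X\setminus S$, so the assertion holds there.

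Near a point where $t$ vanishes, (ii) allows us to assume that $T$ is affine and that $f$ factors through a neighborhood $U$ as in Lemma \ref{lem:local}. Consider the sequence
\begin{equation}\label{eq:linkseq}
0\to\cQ_T\otimes M\xrightarrow{\ \beta\ }\cE''\xrightarrow{\rho\circ\alpha}\cF_T\to 0.
\end{equation}
It is a complex because $\alpha\beta=t$. At every point of $T\times B$, the first map is injective on fibers and the second is surjective. This is clear if $t(y)\neq 0$. If $t(y)=0$, it follows from (ii), since $\cQ_y$ is then a complement of $\cE_y^+$. Comparing ranks, we find that \eqref{eq:linkseq} is exact. Let $\eta\in H^0(T,\cN_T\otimes M)$ be its class. By (i), $\eta$ vanishes nowhere.

The map $\alpha$ is a morphism from \eqref{eq:linkseq} to \eqref{eq:local} that induces $t$ on the subbundles and the identity on the quotients. Hence $t\eta=f^*\xi$. Likewise, $\beta$ is a morphism of extensions that induces the identity on the subbundles and $t$ on the quotients. By \eqref{eq:ext}, a morphism between such extensions is determined by the maps it induces on the two ends. So the triple $(M,t,\eta)$ determines the link up to unique isomorphism.

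Since $\xi$ is a regular section with zero scheme $S$, the blowup of $U$ is the subscheme of $\bP(\cN)$ on which $\xi$ lies in the tautological line. On the blowup, this line is $\xi'\colon\cO(Z)\to\cN$. Now $\eta\colon M^{-1}\to\cN_T$ is a line subbundle, and $f^*\xi$ is the image of the section $t$ of $M^{-1}$. There is therefore a unique lift $T\to X'$, and a unique identification of $M$ with the pullback of $\cO(-Z)$, under which $(t,\eta)$ is the pullback of $(t,\xi')$. For the link over $X'$, the sequence \eqref{eq:linkseq} is \eqref{eq:modified}, whose class is $\xi'$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The variety $X_0=\Pic^d(C)$, with the Poincar\'e bundle normalized at $o$, represents line bundles of degree $d$ trivialized along $o$. By Proposition \ref{prop:universal} and induction, $X_i$ represents such line bundles together with the first $i$ links, and these objects have no nontrivial automorphisms. For $i=N$ this is the first assertion.

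A point $x\in X_{i-1}$ has a single preimage in $X_i$, carrying the same bundle, unless that bundle has type $v_i$. In that case its preimages are the classes $[\eta]$ of Proposition \ref{prop:step}(b), and they lie on the $i$-th exceptional divisor. This gives the description of the closed points.
\end{proof}

\section{Bielliptic curves}\label{sec:C}

Let $\pi\colon C\to B$ be a double cover of an elliptic curve, with involution $\iota$ and $g\geq 4$. Write $\pi_*\cO_C=\cO_B\oplus\delta^{-1}$. Then $\deg\delta=g-1$, $\omega_C=\pi^*\delta$, and the cover is defined by a section $s\in H^0(\delta^2)$ with simple zeros. We trivialize $\omega_B$ by a nonzero form $\omega$. The pushforward $\cE_0$ of a Poincar\'e bundle is a family as in (II) over $X_0=\Pic^d(C)$.

\subsection{The first $n$ blowups}

\begin{lemma}\label{lem:semilinear}
Every nonzero $\varphi\in A_L$ has two distinct constant eigenvalues, and induces an isomorphism $\iota^*L\cong L$.
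\end{lemma}

\begin{proof}
By Serre duality, $A_L$ consists of the endomorphisms $\varphi$ of $\pi_*L$ with $\tr(\varphi m)=0$ for all local sections $m$ of $\pi_*\cO_C$. Identify the generic fiber of $\pi_*L$ with the function field $K$ of $C$. Its endomorphism algebra is $K\oplus K\iota$, and the orthogonal complement of $K$ for the trace form is $K\iota$. Thus $\varphi$ is $\iota$-semilinear, $\tr\varphi=0$, and $\det\varphi\neq 0$. Since $\det\varphi$ is a regular function on $B$, it is a nonzero constant.
\end{proof}

In particular $(X_0,\varnothing,\cE_0)$ is good. By adjunction, $\tau(\pi_*L)\geq p\geq 1$ if and only if $L\in Y_p$, where $Y_p=\varnothing$ for $p>n$. For $p\leq n$, the variety $Y_p$ is irreducible and $\dim Y_{p+1}<d-2p\leq\dim Y_p$. So $Y_p$ is the closure of the locus of type $p$. The tower of Corollary \ref{cor:tower} is therefore step (1) of the construction in the introduction, and it ends with a triple $(X_n,D_n,\cE_n)$.

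\begin{lemma}\label{lem:boundary}
For every $i$ and every $x\in D_i$, one has $A_x=0$.
\end{lemma}

\begin{proof}
By induction, it suffices to treat a point $x'$ of the newest exceptional divisor, lying over $x\in X_{i-1}$. Every nonzero element of $A_x$ has distinct eigenvalues: if $x\notin D_{i-1}$ this is Lemma \ref{lem:semilinear}, and otherwise $A_x=0$. By Proposition \ref{prop:step}(d), a nonzero $\varphi'\in A_{x'}$ would be an endomorphism with distinct eigenvalues of a nonsplit extension $0\to Q\to E'\to F\to 0$, preserving $Q$. Then $Q$ would be one eigenbundle of $\varphi'$, and the other one would split the extension.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $x\in X_n$ and $E=\cE_{n,x}$. Then either $h^0(E)\leq 1$, or $e=0$ and $E\cong\cO_B^{\oplus2}$. If $x\notin\Gamma$, then the entries of the matrix $\Phi$ of \eqref{eq:Phi} for $\cE_n$, together with equations for the components of $D_n$ through $x$, form part of a coordinate system at $x$.
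\end{lemma}

Here we regard $V$ as a subset of $X_n\setminus D_n=X_0\setminus Y_1$.

\begin{proof}
All line subbundles of $E$ have degree $\leq 0$. Hence two linearly independent sections give an injection $\cO_B^{\oplus 2}\to E$. As $\deg E=-e$, this forces $e=0$ and $E\cong\cO_B^{\oplus2}$. In all cases $H^0(E)\otimes\cO_B\to E$ is injective, so that $\Ext^1(E,E)\to\Hom(H^0(E),H^1(E))$ is surjective. The second assertion therefore holds whenever $A_x=0$, and in particular along $D_n$.

Outside $D_n$, the point $x$ is a line bundle $L$. If $h^0(L)\leq 1$, its Petri map is injective and we are done. It remains to consider $L\in V$ with $A_L\neq 0$. The norm of $L$ is $\det(\pi_*L)\otimes\delta=\delta$, so $L\otimes\iota^*L\cong\omega_C$. By Lemma \ref{lem:semilinear}, we get $L^2\cong\omega_C$, that is, $L\in\Gamma$.
\end{proof}

\subsection{The local structure at a point of $\Gamma$}

\begin{lemma}\label{lem:Gamma}
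At $L\in\Gamma$ there are local coordinates $x,y,u,t_1,\dotsc,t_{g-3}$ in which
\[
\Phi=\begin{pmatrix}x&y\\ y+f&u\end{pmatrix},
\]
where $f$ vanishes to order at least two, and the quadratic part $f_2(t)$ of $f(0,0,0,t)$ is nondegenerate.
\end{lemma}

\begin{proof}
The Petri map of $L$ is the multiplication $H^0(L)^{\otimes 2}\to H^0(\omega_C)$. Since $h^0(L)=2$, its kernel is exactly $\bigwedge^2H^0(L)$. This gives the shape of $\Phi$. Near $L$, the scheme $W^1_{g-1}$ is then the hypersurface $f(0,0,0,t)=0$ in the space of the $t_j$. To compute the rank of $f_2$, we describe this scheme in a second way, using the spectral correspondence \cite{BNR}.

Give $V=W^1_{g-1}\setminus Y_1$ the structure of an open subscheme of $W^1_{g-1}$, and let $P$ be the scheme of matrices
\[
\Psi=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad a,b,c\in H^0(\delta),\qquad a^2+bc=s.
\]
A $T$-point of $P$ is the same as a line bundle on $T\times C$ with a trivialization of its pushforward to $T\times B$; the matrix $\Psi$ gives the action of $\delta^{-1}\subseteq\pi_*\cO_C$. Such a line bundle defines a morphism $T\to V$. Conversely, $\Phi$ vanishes identically on any $T\to V$. So $\pr_*\cE_{0,T}$ is locally free of rank $2$ and commutes with base change, and the evaluation map shows that $\cE_{0,T}$ is trivial locally on $T$. Hence $P\to V$ is a $\mathrm{PGL}_2$-torsor. At a point over $L$, the complete local ring of $P$ is the quotient of a power series ring in $g$ variables by $f(0,0,0,t)$.

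We have $L\otimes\iota^*L\cong\omega_C\cong L^2$, and so $\iota^*L\cong L$. This isomorphism gives a constant invertible matrix that anticommutes with $\Psi$. Since $\Psi$ is generically invertible, that matrix has trace zero, and we may take it to be $\operatorname{diag}(1,-1)$. Then $L$ is the image of a point $(0,b_0,c_0)\in P$ with $b_0c_0=s$. Writing $b=b_0+b_1$ and $c=c_0+c_1$, the equations of $P$ become
\[
b_0c_1+c_0b_1+a^2+b_1c_1=0\quad\text{in } H^0(\delta^2).
\]
The sections $b_0$ and $c_0$ have no common zero. So the linear map $(b_1,c_1)\mapsto b_0c_1+c_0b_1$, between two spaces of dimension $2g-2$, has kernel $\C\cdot(b_0,-c_0)$, and its image is a hyperplane. By the residue theorem, this hyperplane is annihilated by
\[
\lambda(h)=\sum_{b_0(z)=0}\Res_z\frac{h\,\omega}{s}.
\]
Now $\lambda(a^2)=\sum_z w_z\,a(z)^2$, where $z$ runs over the $g-1$ zeros of $b_0$ and all $w_z\neq0$. Evaluation at these points maps $H^0(\delta)$ onto a hyperplane in $\C^{g-1}$. Hence the quadratic form $\lambda(a^2)$ has rank at least $g-3$, and in particular $\lambda\neq 0$.

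Eliminating $2g-3$ variables presents $P$ as a hypersurface in the $g$ variables $(a,m)$, where $(b_1,c_1)=m(b_0,-c_0)$ to first order. The quadratic part of its equation is $\lambda(a^2-m^2s)=\lambda(a^2)$. In either presentation, the quadratic part spans the kernel of $\Sym^2(\mathfrak m/\mathfrak m^2)\to\mathfrak m^2/\mathfrak m^3$, where $\mathfrak m$ is the maximal ideal of the local ring of $P$. So $f_2$ has rank at least $g-3$, as claimed.
\end{proof}

\subsection{The remaining blowups}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Corollary \ref{cor:tower}(c), step (1) contributes $\sum(p-r)_+Z_p$, and it remains to resolve the ideals $\cJ_r(\cE_n)$.

Suppose first that $e>0$. By Lemma \ref{lem:generic}, $\cJ_r(\cE_n)$ is the unit ideal for $r\geq1$, and $\cJ_0(\cE_n)$ defines a smooth subvariety transverse to $D_n$. This subvariety is the closure of $W^0_d\setminus Y_1$, so step (5) finishes the proof. From now on $e=0$.

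\textbf{Step 1}: the blowup of $L\in\Gamma$. This takes place away from $D_n$. Write $\Phi=\sigma\Phi'$, where $\sigma$ is a local equation of $Z'$. On the component $\bP^{g-1}$ of $Z'$ over $L$, we have $\det\Phi'=xu-y^2$ in homogeneous coordinates. Outside the vertex $\Lambda=\{x=y=u=0\}$, the matrix $\Phi'$ is nonzero, and $\det\Phi'=0$ is smooth and transverse to $Z'$.

Near a point of $\Lambda$, say with $t_1\neq0$, take $\sigma=t_1$, and let $x',y',u',t'_j$ be the other coordinates divided by $\sigma$. Then $f=\sigma^2f'$ with $f'|_\Lambda=f_2(1,t')$, and
\[
\Phi'=\begin{pmatrix}x'&y'\\y'+\sigma f'&u'\end{pmatrix},\qquad \Lambda=\{\sigma=x'=y'=u'=0\}.
\]

\textbf{Step 2}: the blowup of $\Lambda$. Write $(\sigma,x',y',u')=w\cdot(z_0,z_1,z_2,z_3)$, where $w$ is a local equation of $Z''$ and the $z_i$ are homogeneous coordinates on the fibers of $Z''\to\Lambda$. The strict transform of $Z'$ is $z_0=0$, and
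\[
\Phi=z_0w^2\,\Phi'',\qquad \Phi''=\begin{pmatrix}z_1&z_2\\z_2+z_0f'&z_3\end{pmatrix}.
\]
The factor $z_0w^2$ contributes $(2-r)_+(Z'+2Z'')$. On $Z''$ we have
\[
\det\Phi''=z_1z_3-z_2^2-z_0z_2f_2(1,t').
\]
On each fiber of $Z'\cap Z''\to\Lambda$ this is a smooth conic. So along $Z'\cap Z''$ the matrix $\Phi''$ is nonzero, and $\det\Phi''=0$ is smooth and transverse to $Z'+Z''$.

In the chart $z_0=1$, the displayed function and its derivatives in $z_1,z_2,z_3$ vanish together only where $z_1=z_2=z_3=f_2(1,t')=0$, that is, where $\Phi''=0$. At all other points, $\det\Phi''=0$ is thus smooth and transverse to $Z''$. Where $\Phi''=0$, the function $f_2(1,t')$ has nonzero differential by Lemma \ref{lem:Gamma}. So there, $w$ and the four entries of $\Phi''$ are part of a coordinate system.

\textbf{Step 3}: the last two blowups. Combine Lemma \ref{lem:generic} with Steps 1 and 2. After the divisorial factors have been removed, $\cJ_1$ defines a smooth subvariety of codimension $4$, transverse to $D_n+Z'+Z''$. This subvariety is therefore the strict transform of $\overline V$. Away from it, the residual part of $\cJ_0$ defines a smooth divisor transverse to $D_n+Z'+Z''$. Along it, the residual part of $\cJ_0$ is generated by the determinant of a $2\times2$ matrix whose entries are four equations of the subvariety.

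Blowing up this subvariety contributes $(2-r)_+Z_V$. The strict transform of the determinant meets each fiber $\bP^3$ of $Z_V$ in a smooth quadric. It is thus smooth and transverse to the union of all exceptional divisors. It equals $\widetilde\Theta=Z_0$, and step (5) is an isomorphism.
\end{proof}

\section{The proof of Proposition \ref{prop:D}}\label{sec:D}

Let $d=g-1$ and $k\geq3$, and suppose that (a) and (b) of Theorem \ref{thm:A} hold. We work over a neighborhood of $L$ on which $h^0\leq2$ and $W^1_{g-1}$ is defined by the entries of a $2\times2$ matrix $\Phi$. Let $X'$ be the blowup of this neighborhood along $Y=\Sigma_{2,1}$, which may be empty. Let $Z$ be the exceptional divisor, with local equation $t$, and write $\Phi=t\Phi'$.

The next center $S\subseteq X'$ is smooth of codimension $c(2,0)=4$ and transverse to $Z$, and the last center is a divisor. By (b) with $r=1$, the entries of $\Phi'$ generate the ideal of the exceptional divisor over $S$. So they vanish exactly on $S$, and their differentials have no common zero on its projectivized normal spaces. They therefore form a basis of each conormal space, and we obtain:
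\begin{itemize}
\item[$(\ast)$] at every zero $z$ of $\Phi'$, the differentials of the four entries are linearly independent, and they remain so on $T_zZ$ if $z\in Z$.
\end{itemize}
The Petri map of $L$ has kernel $\bigwedge^2H^0(L)$. If $L\notin Y$, this already contradicts $(\ast)$.

Suppose then that $L\in Y$, so that $L=H(G)$ with $G$ effective and $h^0(G)=1$. The map $G'\mapsto H(G')$ identifies a neighborhood of $G$ in $\Sym^{g-1-k}C$ with a neighborhood of $L$ in $Y$. The entries of $\Phi'|_Z$ are the linear forms on the normal bundle of $Y$ given by the Petri maps of the bundles $H(G')$. The normal bundle has rank $k+1\geq4$, and the Petri map at $L$ has rank $3$. Hence $\Phi'$ vanishes at some $z\in Z$ over $L$.

We claim that the kernel of the Petri map at $L$ extends over the first infinitesimal neighborhood $T$ of $L$ in $Y$. Let $\gamma$ and $\gamma_T$ be the canonical sections of $G$ and of the universal divisor over $T$. We may regard $\gamma^2$ as a section of $\omega_C\otimes H^{-2}$. In local trivializations $\gamma_T=\gamma+\epsilon$ with $\epsilon^2=0$, so $\gamma^2=\gamma_T(\gamma-\epsilon)$ is divisible by $\gamma_T$. If $s_1,s_2\in H^0(H)$ define $\pi$, then
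\[
s_1\gamma_T\otimes s_2\frac{\gamma^2}{\gamma_T}-s_2\gamma_T\otimes s_1\frac{\gamma^2}{\gamma_T}
\]
is killed by the Petri map over $T$ and is nonzero at $L$. This proves the claim.

Lifting this element, we get functions $\zeta_{ij}$ on $Y$, not all zero at $L$, such that $\sum\zeta_{ij}\Phi'_{ij}|_Z$ lies in $\mathfrak m_L^2\cdot\cO_Z$. Since $\Phi'(z)=0$, differentiation gives $\sum\zeta_{ij}(L)\,d\Phi'_{ij}=0$ on $T_zZ$. This contradicts $(\ast)$.

It remains to give examples. A canonical curve of genus $4$ on a quadric cone has a theta characteristic with $h^0=2$, namely its $g^1_3$. It also has base point free pencils of every degree $k\geq3$: project from a general chord for $k=4$, and use a general line bundle for $k\geq5$.

For $g\geq5$, choose a Hirzebruch surface $R\in\{\mathbf F_0,\mathbf F_1\}$, with fiber class $F$, containing a section $\Delta$ with $\Delta^2=g-6$. The class $\Delta-K_R+2F$ is ample, and has degree $3$ on $F$ and degree $2g-8$ on $\Delta$. Let $G\subseteq\Delta$ consist of $g-4$ distinct points. Since $-K_R+2F$ is base point free and has no $H^1$, this class has members that cut out $2G$ on $\Delta$, and by Bertini's theorem a general such member $C$ is smooth. By adjunction $\omega_C=H^2(2G)$, so $C$ has genus $g$ and $L=H(G)$ is a theta characteristic.

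Finally, $H^0(K_R-F)=H^1(K_R-F)=0$. So the sections of $L=\omega_C\otimes H^{-1}(-G)$ are the sections of $\Delta+F$ that vanish on $G$. As $(\Delta+F)\cdot\Delta=g-5<\deg G$, they all vanish on $\Delta$. Hence $h^0(L)=h^0(R,F)=2$. \qed

\section{Questions and open problems}\label{sec:questions}

We have not obtained an explicit log resolution for every curve. Proposition \ref{prop:D} shows that the construction of Theorem \ref{thm:A} has to be modified already for some trigonal curves. In Theorem \ref{thm:C}, the analogous difficulty is overcome by the two extra blowups over $\Gamma$.

\begin{problem}
Find an explicit log resolution for the theta divisor of an arbitrary trigonal curve.
\end{problem}

The proof of Proposition \ref{prop:step} relies on the vanishing \eqref{eq:vanishing}. On an elliptic curve, this holds in any rank when $F$ has positive slopes and $Q$ has negative slopes.

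\begin{question}
Is there an analogue of Theorem \ref{thm:C} for general covers of an elliptic curve of degree $k\geq3$?
\end{question}

\end{document}
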